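# Gevrey regularity for kinetic Fokker–Planck equations from one pointwise estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Xu proved that solutions of linear and semilinear kinetic Fokker–Planck equations with $G^s$ data belong to $G^s$ for every $s\ge3$. We give a short, self-contained proof of both results. Kolmogorov's Gaussian kernel and a change of scale give a pointwise estimate similar to the Cauchy estimate for harmonic functions. Applied to mollifications, this estimate shows that solutions are smooth. Applied to $N$-th derivatives on balls of radius about $1/N$, it gives the Gevrey bounds.

## 1. Introduction

Let $\Omega\subset\mathbb R^{1+2n}$ be open, with points $z=(t,x,v)$. Let $A=(a_{jk})$ be a smooth, real, symmetric, positive definite $n\times n$ matrix on $\Omega$, and put
$$
L=\partial_t+v\cdot\nabla_x-\sum_{j,k}a_{jk}(z)\,\partial_{v_j}\partial_{v_k}.
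$$
A smooth function $f$ belongs to the Gevrey class $G^s$ if on each compact set there is a $C$ such that $|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^s$ for all $\alpha$.

**Theorem.** *Let $s\ge3$ and $A\in G^s(\Omega)$.*

**(a)** *If $u\in\mathcal D'(\Omega)$ and $Lu\in G^s(\Omega)$, then $u\in G^s(\Omega)$.*

**(b)** *Let $F\in G^s(\Omega\times\mathbb R^{1+n})$. If $u$ is real, $u,\nabla_vu\in L^\infty_{\rm loc}(\Omega)$, and $Lu=F(z,u,\nabla_vu)$ in $\mathcal D'(\Omega)$, then $u\in G^s(\Omega)$.*

For $A=aI$ and $\Omega=\mathbb R^{1+2n}$, these are Theorems 1.1 and 1.2 of Chen, Li and Xu [3]. They also note the matrix version of (a).

### Previous results

Hörmander's theorem [10] shows that $L$ is $C^\infty$ hypoelliptic. As recalled in [3], the general theory of Derridj and Zuily [5] gives (a) for $s>6$. The range $s\ge3$ and the nonlinear statement are due to [3].

The proof of (a) in [3] starts from a sharp $L^2$ subelliptic estimate, based on work of Bouchut [2] and Morimoto–Xu [14]. It continues with pseudodifferential commutator estimates and concludes by citing Durand's criterion for Gevrey hypoellipticity [6]. Part (b) needs a separate and much longer argument. Each derivative is gained in three steps of size $1/3$, in fractional Sobolev norms, with cutoffs depending on the order of differentiation. The nonlinearity is handled by Sobolev composition estimates and an adaptation of a lemma of Friedman [7].

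The sequel [4] also uses subelliptic estimates, for fractional diffusion. For elliptic equations, Kato [11] and Blatt [1] have simplified the classical proofs of analyticity. I know of no corresponding simplification of [3].

### What is new

The contribution is the proof. Both parts of the theorem follow from one inequality, Lemma 1.

- The only result about partial differential equations that we quote is Kolmogorov's explicit fundamental solution (3). We use no subelliptic or Schauder estimates, Sobolev spaces, singular integrals or pseudodifferential operators. We use neither Hörmander's theorem nor Durand's.
- One induction treats the linear and nonlinear equations together. It gains a whole derivative at each step. It is pointwise, so the nonlinearity needs only the chain rule.
- The same induction covers smooth solutions of quasilinear equations, with $A=A(z,u,\nabla_vu)$. This case is not treated in [3].

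We make no claim about $s<3$.

Several ingredients are classical. Freezing coefficients at the pole of a fundamental solution is E. E. Levi's idea. The dilations and Galilean changes of variables are standard; see [13]. Shrinking domains are a standard device in proofs of analyticity, as in [7], and Tri [15] combined Friedman's method with explicit fundamental solutions for Grushin-type equations. Section 4 uses Friedrichs' commutator [8], the test-function description of Hölder spaces (see [9]), and Trudinger's idea [16] of obtaining Hölder regularity from estimates on mollifications.

### Notation

All functions are real; in (a), take real and imaginary parts. The theorem is local, so we fix an open ball $B$ of radius at most $1$ with $\overline B\subset\Omega$, and put $d(z)=\operatorname{dist}(z,\partial B)$. All balls are Euclidean. We write $\partial_i$ for any of the $1+2n$ coordinate derivatives, and
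$$
|D^kf|=\max_{|\alpha|=k}|\partial^\alpha f|,\qquad U=(u,\nabla_vu).
$$
In terms of $U$, the operator has order one:
$$
Lu=\sum_i b_i\cdot\partial_iU,
$$
where the entries of the vectors $b_i$ are among $0,1,v_j,-a_{jk}$. Leibniz' rule gives
$$
L\partial^\alpha u=\partial^\alpha Lu-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\sum_i\partial^\beta b_i\cdot\partial_i\partial^{\alpha-\beta}U. \tag{1}
$$
The sum contains only derivatives of $U$ of order at most $|\alpha|$.

## 2. The pointwise estimate

**Lemma 1.** *There is a constant $C$, depending only on the smooth matrix $A$ and on $B$, with the following property. If $z\in B$, $0<r\le d(z)$, $u\in C^\infty(B_r(z))$ and $N\ge1$, then*
$$
|D^NU(z)|\le \frac C{r^3}\sup_{B_r(z)}|D^{N-1}U|+Cr\sup_{B_r(z)}\Big(|D^NU|+\max_{|\alpha|=N}|L\partial^\alpha u|\Big). \tag{2}
$$

**Proof.** *Step 1: mean value formulas for the model operator.* Let $L_0=\partial_t+v\cdot\nabla_x-\Delta_v$, in the variable $\zeta=(t,x,v)$. Kolmogorov's kernel [12], written for the formal adjoint $L_0^*$, is
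$$
\Gamma(\zeta)=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^n\exp\Big(-\frac{|v|^2}{4|t|}-\frac{3|x-tv/2|^2}{|t|^3}\Big)\quad(t<0),\qquad \Gamma=0\quad(t\ge0). \tag{3}
$$
It is smooth away from the origin and satisfies $L_0^*\Gamma=\delta_0$. (Differentiation gives $L_0^*\Gamma=0$ for $t<0$, and $\Gamma(t,\cdot)$ is a probability density concentrating at $0$ as $t\uparrow0$.)

Take $\chi\in C_c^\infty$ equal to $1$ near $0$. Put $\Gamma_0=\chi\Gamma$ and $K_0=\delta_0-L_0^*\Gamma_0\in C_c^\infty$. For $h$ smooth near $\operatorname{supp}\chi$,
$$
h(0)=\int K_0\,h+\int\Gamma_0\,L_0h. \tag{4}
$$
The vector fields $Z=\nabla_v+t\nabla_x$ commute with $L_0$. Apply (4) to $Zh$, substitute $\nabla_xh=\nabla_vL_0h-L_0\nabla_vh$ in the first integral, and integrate by parts. This gives
$$
\nabla_vh(0)=\int K_1\,\nabla_vh+\int\Gamma_1\,L_0h, \tag{5}
$$
where
$$
K_1=K_0-L_0^*(tK_0)\in C_c^\infty,\qquad \Gamma_1=-Z\Gamma_0-t\nabla_vK_0 .
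$$
Here and below, integrations by parts involving $\Gamma_j$ are done in $(x,v)$ at fixed $t\neq0$, where the kernels are smooth.

We claim that
$$
\int\big(|\Gamma_j|+|\zeta|\,|\nabla_v\Gamma_j|\big)\,d\zeta<\infty,\qquad j=0,1. \tag{6}
$$
The dilations $(\rho^2t,\rho^3x,\rho v)$ have Jacobian $\rho^{4n+2}$. Summing over dyadic shells shows that a function continuous off $0$ and homogeneous of degree greater than $-4n-2$ is locally integrable. Now $\Gamma$ has degree $-4n$, and both $\nabla_v$ and $Z$ lower the degree by one. Near $0$ we have $|\zeta|\le|t|^{1/2}+|x|^{1/3}+|v|$, which has degree one. So near $0$ each term in (6) is bounded by a homogeneous function of degree at least $-4n-1$. This proves (6).

*Step 2: rescaling.* Write $z=(t_0,x_0,v_0)$ and $S=A(z)^{1/2}$. Define the affine map
$$
T\zeta=z+(r^2t,\ r^2t\,v_0+r^3Sx,\ rSv).
$$
Uniformly in $z\in B$ and $0<r\le1$,
$$
|T\zeta-z|\le Cr|\zeta|,\qquad \|(DT)^{-1}\|\le Cr^{-3}. \tag{7}
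$$
We can therefore fix $\chi$, independently of $z$ and $r$, so that $T(\operatorname{supp}\chi)\subset B_r(z)$.

Let $|\alpha|=N$, $w=\partial^\alpha u$ and $h=w\circ T$. Let $\Theta$ be the second supremum in (2). The chain rule gives $\nabla_vh=rS(\nabla_vw)\circ T$ and
$$
L_0h=r^2\Big(Lw+\sum_{j,k}\big(a_{jk}-a_{jk}(z)\big)\partial_{v_j}\partial_{v_k}w\Big)\circ T=r^2(f+\operatorname{div}_vg),
$$
where
$$
f=\Big(Lw-\sum_{j,k}(\partial_{v_j}a_{jk})\,\partial_{v_k}w\Big)\circ T,\qquad
g=r^{-1}S^{-1}\big[(A-A(z))\nabla_vw\big]\circ T .
$$
Since $A$ is Lipschitz on $B$, (7) shows that $|f|\le C\Theta$ and $|g|\le C\Theta|\zeta|$ on $\operatorname{supp}\chi$. Integrating by parts in $v$ and using (6), we get
$$
\Big|\int\Gamma_j\,L_0h\Big|\le Cr^2\Theta,\qquad j=0,1.
$$
Insert this in (4), and in (5) multiplied by $(rS)^{-1}$. For each component $q$ of $U$, with $K=K_0$ or $K=K_1$, we obtain
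$$
|\partial^\alpha q(z)|\le\Big|\int K\,(\partial^\alpha q)\circ T\Big|+Cr\Theta .
$$
Finally, write $\partial^\alpha=\partial_i\partial^\beta$. Then $(\partial^\alpha q)\circ T$ is the derivative of $(\partial^\beta q)\circ T$ along the constant vector $(DT)^{-1}e_i$, whose length is at most $Cr^{-3}$. Moving this derivative onto $K$ gives (2). ∎

## 3. Smooth solutions are Gevrey

We first record a consequence of the chain rule. We write $H^{(m)}$ for the $m$-th differential of $H$, viewed as a multilinear form.

**Lemma 2.** *Let $s\ge2$, $c,R>0$, $\lambda\ge2cR$ and $N\ge1$. Let $V$ and $H$ be smooth. Suppose that, at a point $z$,*
$$
|D^kV(z)|\le c\lambda^{k-1}k!^s,\qquad\|H^{(k)}(V(z))\|\le R^kk!^s\qquad(1\le k\le N).
$$
*Then $|D^N(H\circ V)(z)|\le4cR\,\lambda^{N-1}N!^s$.*

**Proof.** Write $\partial_I=\prod_{l\in I}\partial_{i_l}$. The chain rule reads
$$
\partial_{i_1}\cdots\partial_{i_N}(H\circ V)=\sum_{m=1}^N\sum_{\pi}H^{(m)}(V)[\partial_{I_1}V,\dots,\partial_{I_m}V],
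$$
where $\pi=\{I_1,\dots,I_m\}$ runs over the partitions of $\{1,\dots,N\}$ into $m$ nonempty blocks. The term indexed by $\pi$ is bounded by
$$
(cR)^m\lambda^{N-m}N!^s\,p_\pi^s,\qquad p_\pi=\frac{m!\,|I_1|!\cdots|I_m|!}{N!}.
$$

Fix $m$. There are $\binom{N-1}{m-1}$ ordered lists $(k_1,\dots,k_m)$ of block sizes, and each corresponds to $N!/(k_1!\cdots k_m!)$ ordered partitions. Hence $\sum_\pi p_\pi=\binom{N-1}{m-1}$. The inequality $a!\,b!\le(a+b-1)!$ for $a,b\ge1$ gives $p_\pi\le m!(N-m+1)!/N!\le1$. Therefore
$$
\sum_\pi p_\pi^s\le\sum_\pi p_\pi^2\le\binom{N-1}{m-1}\frac{m!(N-m+1)!}{N!}=\frac{m(N-m+1)}N\le m .
$$
The lemma follows because $\sum_{m\ge1}m(cR/\lambda)^{m-1}\le4$. ∎

**Proposition 3.** *Let $s\ge3$ and $u\in C^\infty(\Omega)$. Suppose that $Lu$ and the entries of $A$ each have the form $H(z,U(z))$ with $H\in G^s(\Omega\times\mathbb R^{1+n})$. Then $u\in G^s(\Omega)$.*

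**Proof.** Put $V(z)=(z,U(z))$ and $c=\sup_B|DV|$. The function $Lu$ and the entries of the $b_i$ have the form $H\circ V$, for finitely many $H\in G^s$. Choose $R$ so that all of them satisfy $\|H^{(k)}\|\le R^kk!^s$ on $V(\overline B)$ for every $k\ge1$.

It suffices to find $M$ such that, for all $k\ge1$,
$$
|D^kV(z)|\le c\,\big(M/d(z)^3\big)^{k-1}k!^s\qquad\text{for all }z\in B. \tag{$*_k$}
$$
The bound $(*_1)$ holds for every $M$.

**Claim.** *There is an $M_0$ with the following property. If $N\ge2$, $M\ge M_0$ and $(*_1),\dots,(*_N)$ hold, then $(*_N)$ holds with $c/2$ in place of $c$.*

The claim gives $(*_N)$ with $M=M_0$ for all $N$, by induction. Indeed, assume this for all smaller indices. Let $M$ be the least number $\ge M_0$ for which $(*_N)$ holds. It exists because $D^NV$ is bounded on $B$. By the claim, $(*_N)$ also holds with $2^{-1/(N-1)}M$ in place of $M$. Minimality forces $M=M_0$.

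We now prove the claim. Assume $M\ge2cR$, fix $z\in B$ and $0<\eta\le1$, and set
$$
r=\frac{\eta\,d(z)}N,\qquad\lambda=\frac M{(1-1/N)^3\,d(z)^3},\qquad Q=\lambda^{N-1}N!^s .
$$
Constants $C$ below are independent of $N,M,z,\eta$. On $B_r(z)$ we have $d\ge(1-1/N)d(z)$. The hypotheses and Lemma 2 therefore give, on this ball,
$$
|D^kV|\le c\lambda^{k-1}k!^s,\qquad|D^kLu|+|D^kb_i|\le C\lambda^{k-1}k!^s\qquad(1\le k\le N).
$$
Insert these bounds in (1), with $|\alpha|=N$. Since $\sum_{|\beta|=k}\binom\alpha\beta=\binom Nk$, we get
$$
|L\partial^\alpha u|\le CQ\Big(1+\sum_{k=1}^N(N-k+1)^s\binom Nk^{1-s}\Big)\le CNQ\qquad\text{on }B_r(z).
$$
To see the last inequality, note that the term $k=1$ equals $N$. For $k\ge2$ and $j=N-k+1$, we have $\binom Nk\ge\binom{j+1}2\ge j$, so the term is at most $j^2/\binom Nk\le2$.

On the same ball, $r^{-3}|D^{N-1}U|\le c\,\eta^{-3}M^{-1}N^{3-s}Q$. Since $rN\le\eta$, Lemma 1 yields
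$$
|D^NV(z)|=|D^NU(z)|\le C\Big(\frac{N^{3-s}}{\eta^3M}+\eta\Big)Q .
$$
Here $N^{3-s}\le1$ because $s\ge3$. Also $Q\le e^3(M/d(z)^3)^{N-1}N!^s$, because $(1-1/N)^{-(N-1)}\le e$. Choosing first $\eta$ small and then $M_0$ large proves the claim. ∎

## 4. Solutions are smooth

It remains to show that $u$ is smooth in (a) and (b). We do this by applying Lemma 1 to mollifications of $u$. We first recall, with proofs, how mollifiers measure Hölder regularity.

For any $\phi\in C_c^\infty(B_1(0))$, not necessarily of integral one, put
$$
\phi_\varepsilon(y)=\varepsilon^{-1-2n}\phi(y/\varepsilon),\qquad f_\varepsilon=f*\phi_\varepsilon .
$$
We write $X=O(\varepsilon^{-\mu})$ if, on each compact subset of $B$, there are $C,\ell,\varepsilon_0$ such that $|X|\le C\|\phi\|_{C^\ell}\,\varepsilon^{-\mu}$ for all such $\phi$ and all $0<\varepsilon\le\varepsilon_0$.

For $\mu\ge0$, let $E_\mu$ be the space of $f\in\mathcal D'(B)$ with $f_\varepsilon=O(\varepsilon^{-\mu})$. These spaces increase with $\mu$ and contain the bounded functions. Every distribution on $\Omega$ has finite order on $B$, so it belongs to some $E_\mu$.

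**Lemma 4.**

1. *If $f\in E_\mu$ and $b$ is smooth, then $bf\in E_\mu$ and $b\,\partial_if_\varepsilon-(b\,\partial_if)_\varepsilon=O(\varepsilon^{-\mu})$.*
2. *For $\mu>0$, we have $f\in E_\mu$ if and only if $Df\in E_{\mu+1}$.*
3. *For $0<\mu<1$, $f$ is locally Hölder continuous of exponent $1-\mu$ if and only if $Df\in E_\mu$.*

**Proof.** At a point $z$, both $(bf)_\varepsilon$ and the commutator in part 1 have the form $(f*\psi_\varepsilon)(z)$, with respectively
$$
\psi(y)=b(z-\varepsilon y)\phi(y),\qquad\psi(y)=\partial_{y_i}\Big[\frac{b(z)-b(z-\varepsilon y)}\varepsilon\,\phi(y)\Big].
$$
In both cases $\|\psi\|_{C^\ell}\le C\|\phi\|_{C^{\ell+1}}$, uniformly for small $\varepsilon$ and for $z$ in a compact set. This proves part 1.

For the other parts we use the identities
$$
(\partial_if)_\varepsilon=\varepsilon^{-1}f*(\partial_i\phi)_\varepsilon,\qquad
\frac{d}{d\varepsilon}f_\varepsilon=-\sum_i\partial_if*(y_i\phi)_\varepsilon .
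$$
The first gives both "only if" statements. In part 3 one first subtracts the constant $f(z)$, using $\int\partial_i\phi=0$.

For the converse in part 2, integrate the second identity from $\varepsilon$ to a fixed $\varepsilon_0$. The term $f_{\varepsilon_0}$ is $O(1)$ because $f$ has locally finite order.

For the converse in part 3, take $\int\phi=1$ and integrate the second identity from $0$ to $\varepsilon$. This shows that $f$ is continuous and that $|f-f_\varepsilon|\le C\varepsilon^{1-\mu}$ locally. Hence $|f(z)-f(z')|\le C\varepsilon^{1-\mu}+C\varepsilon^{-\mu}|z-z'|$. Take $\varepsilon=|z-z'|$. ∎

For $\sigma\in\mathbb R$, write $f\in\mathcal C^\sigma$ if $D^Nf\in E_{N-\sigma}$, where $N$ is a nonnegative integer greater than $\sigma$. By part 2, the choice of $N$ does not matter. Thus $\mathcal C^\sigma=E_{-\sigma}$ for $\sigma<0$. By part 3, for noninteger $\sigma>0$ this is the usual local Hölder space on $B$.

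**Proposition 5.** *If $U\in\mathcal C^\sigma$ and $Lu\in\mathcal C^\sigma$, then $U\in\mathcal C^{\sigma+1/4}$.*

**Proof.** Take $N\ge1$ with $\mu=N-\sigma>1$. Then $D^NU$ and $D^NLu$ belong to $E_\mu$. By Lemma 4(2), $D^kU\in E_{\mu-1}\subset E_\mu$ for all $k<N$.

Let $|\alpha|=N$. By (1) and Lemma 4(1), $L\partial^\alpha u\in E_\mu$. Since $L\partial^\alpha u=\sum_ib_i\cdot\partial_i\partial^\alpha U$, the commutator bound in Lemma 4(1) gives
$$
L\partial^\alpha u_\varepsilon=(L\partial^\alpha u)_\varepsilon+O(\varepsilon^{-\mu})=O(\varepsilon^{-\mu}).
$$
Apply Lemma 1 to $u_\varepsilon$ with $r=\varepsilon^{1/4}$. For $z$ in a compact subset of $B$ and $\varepsilon$ small, the balls $B_r(z)$ stay in a fixed compact subset of $B$. Therefore
$$
D^NU_\varepsilon=O\big(\varepsilon^{-3/4}\varepsilon^{1-\mu}+\varepsilon^{1/4}\varepsilon^{-\mu}\big)=O(\varepsilon^{1/4-\mu}).
$$
This says that $U\in\mathcal C^{\sigma+1/4}$. ∎

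## 5. Proof of the theorem

We iterate Proposition 5 along the exponents $\sigma\in\frac18+\frac14\mathbb Z$, none of which is an integer.

In case (a), $U\in\mathcal C^\sigma$ for some sufficiently negative $\sigma$, and $Lu$ belongs to every $\mathcal C^\sigma$. So the iteration continues indefinitely.

In case (b), $U$ and $Lu=F(z,U)$ are bounded on $B$. They therefore belong to $\mathcal C^{-1/8}$, and Proposition 5 gives $U\in\mathcal C^{1/8}$. For noninteger $\sigma>0$, the chain rule shows that $U\in\mathcal C^\sigma$ implies $F(z,U)\in\mathcal C^\sigma$. So again the iteration continues indefinitely.

In both cases $u$ is smooth on $B$. Since $B$ was arbitrary, $u\in C^\infty(\Omega)$, and Proposition 3 gives $u\in G^s(\Omega)$. ∎

**Remarks.**

1. A drift $Jv\cdot\nabla_x$, with $J$ a constant invertible matrix, reduces to $v\cdot\nabla_x$ by the substitution $x=Jx'$. So the theorem also covers the more general operator mentioned after Theorem 1.1 of [3].
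2. If $F$ does not depend on $\nabla_vu$, it suffices in (b) to assume $u\in L^\infty_{\rm loc}$. Indeed $Lu$ is then locally bounded, so the iteration can start from a very negative $\sigma$, as in (a).
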